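\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\Bbs}{B_{\mathrm{bs}}}
\newcommand{\Fb}{\mathcal F_{\mathrm b}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\title{The Glauber dynamics in continuum at arbitrary activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the symbol of the Glauber generator with a non-negative potential generates a strongly continuous semigroup on the weighted $L^1$-space of quasi-observables. We then extend this semigroup to all activities, in a larger Banach space. Finally, we construct the non-equilibrium dynamics and its contraction semigroup, at every activity, for all superstable potentials with integrable power decay, including the Lennard-Jones potential. The corresponding Fokker--Planck equation is shown to be well posed.
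\end{abstract}

\section{Introduction}

In the Glauber dynamics in continuum, particles die at rate one and are born at rate $ze^{-E}$. Here $z>0$ is the activity and $E$ is the energy of the new particle for a pair potential $\phi$. When the initial state is a Gibbs measure, Dirichlet forms give the dynamics for non-negative and for superstable potentials \cite{KL}. For other initial states, the known constructions are much more restrictive.

The analytic approach, which goes back to \cite{KKZ}, studies the symbol $\hat L$ of the generator in a weighted $L^1$-space $\cL_C$. Let $\phi\ge0$ and $C_\phi=\int(1-e^{-\phi})\,dx<\infty$. Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite[Theorem 3.8]{FKKZ} proved that the closure of $\hat L$ generates a contraction semigroup on $\cL_C$ if
\[
z\le\min\{Ce^{-CC_\phi},\,2Ce^{-2CC_\phi}\}.
\]
The general theorem of Friesen and Kutoviy \cite{FrK}, which sharpens \cite{FKK}, gives the same conclusion for $z<Ce^{-CC_\phi}$; they also discuss optimality for $\phi=0$. Finkelshtein, Kondratiev and Kozitsky \cite{FKKoz} obtained a semigroup for $zC_\phi<1/e$. For arbitrary $z$ they solved the hierarchy locally in time in a scale of spaces, and globally when the initial correlation functions are at most $z^n$.

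The probabilistic construction of Garcia and Kurtz \cite{GK} needs a uniform Lipschitz bound on the birth rate. Recent work on these processes, such as \cite{BGP,EHS}, assumes local stability, that is, a bounded birth rate. Both conditions fail for the Lennard-Jones potential, since $n$ particles can make the birth rate as large as $e^{cn}$. We know of no earlier non-equilibrium construction in this case.

In this paper we first settle the question on $\cL_C$. The closure of $\hat L$ is a generator if and only if $z\le Ce^{-CC_\phi}$, and beyond this bound no extension of $\hat L$ generates any strongly continuous semigroup (Theorem~\ref{thA}). Large activities therefore require another space. In a Banach space $\cX_C$ determined by the Ruelle bound alone, the closure of the generator gives a contraction semigroup exactly when $z\le C$. It extends the semigroup of \cite{FKKZ}, and their time discretization still converges (Theorem~\ref{thB} and Corollary~\ref{corB}).

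Our main result removes positivity of the potential as well. For every superstable potential that is $O(|x|^{-\alpha})$ at infinity with $\alpha>d$, and for every $z$, we construct the Markov process and a strongly continuous contraction semigroup (Theorem~\ref{thC}). The Fokker--Planck equation is uniquely solvable for all times from every state with a Ruelle bound (Theorem~\ref{thD}). In this generality we do not show that cylinder functions form a core or that the Ruelle bound is preserved. Potentials that are only stable are not covered.

Several of the tools are classical. The coupling is that of \cite{GK}, and obtaining a core from a gradient estimate follows Liggett \cite{Lig}. Controlling an infinite system by a weighted superstable energy is an idea of Dobrushin and Fritz \cite{FD,Fr}, based on Ruelle's work \cite{R70}. Tracing disagreements backwards along chains is used in \cite{FFG,BGP}. The new point is a local energy that has bounded increments and decreases at every fast birth. Its decrease pays for the unbounded rate at which disagreements spread.

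\section{Description of model}

\subsection{General facts and notations}

Let $\Gamma$ and $\Gamma_0$ be the spaces of locally finite and of finite subsets of $\R^d$. We put $\gamma_\Lambda=\gamma\cap\Lambda$ and $\Gamma_\Lambda=\{\eta\in\Gamma_0:\eta\subset\Lambda\}$. The Lebesgue--Poisson measure on $\Gamma_0$ is $\lambda=\sum_n(dx)^n/n!$. For $C>0$, let $\cL_C=L^1(\Gamma_0,C^{|\eta|}\lambda(d\eta))$, with norm $\|\cdot\|_C$. Its dense subspace $\Bbs$ consists of the bounded measurable functions supported on $\{\eta\in\Gamma_\Lambda:|\eta|\le n\}$ for some $n$ and some bounded $\Lambda$. We use the notation
\begin{gather*}
KG(\gamma)=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),\qquad
K^{-1}F(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi),\\
(G*H)(\eta)=\sum_{\xi\subset\eta}G(\xi)H(\eta\setminus\xi),\qquad
e_\lambda(h,\eta)=\prod_{x\in\eta}h(x).
\end{gather*}
By \cite[Lemma 2.1]{FKKZ}, $\int G*H\,d\lambda=\int G\,d\lambda\int H\,d\lambda$ for $G,H\ge0$. Hence $\|G*H\|_C\le\|G\|_C\|H\|_C$. Equality holds if $G$ and $H$ are supported on $\Gamma_\Lambda$ and $\Gamma_{\Lambda'}$ with $\Lambda\cap\Lambda'=\emptyset$.

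A state is a probability measure $\mu$ on $\Gamma$, and we write $\mu(F)=\int F\,d\mu$. It has correlation function $k_\mu$ if $\mu(KG)=\int Gk_\mu\,d\lambda$ for all $G\ge0$. It satisfies a \emph{Ruelle bound} if $k_\mu(\eta)\le\mathrm{const}\cdot C^{|\eta|}$ for some $C$.

A function $F$ is \emph{based on} $\Lambda$ if $F(\gamma)=F(\gamma_\Lambda)$. We denote by $\Fb$ the bounded measurable functions based on some bounded set. We put $D_xF(\gamma)=F(\gamma\cup x)-F(\gamma)$. The letter $c$ denotes positive constants that may change from line to line.

\subsection{Glauber dynamics in continuum}

Let $\phi:\R^d\to(-\infty,\infty]$ be even and measurable. Put $E(x,\gamma)=\sum_{y\in\gamma}\phi(x-y)$ and $b(x,\gamma)=ze^{-E(x,\gamma)}$. The generator is
\[
LF(\gamma)=\sum_{x\in\gamma}\bigl[F(\gamma\setminus x)-F(\gamma)\bigr]+\int_{\R^d}b(x,\gamma)D_xF(\gamma)\,dx .
\]

All processes will be built from the same noise. Take a Poisson configuration of triples $(t,x,r)\in\R_+\times\R^d\times\R_+$ with Lebesgue intensity. Give each triple and each initial particle an independent exponential lifetime of mean one. The filtration reveals a triple at its time $t$, and a lifetime only when it expires.

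Let $\Lambda\subset\R^d$ and $N\in(0,\infty]$. A \emph{$(\Lambda,N)$-process} is an adapted right-continuous process $\gamma_t$ that obeys two rules. A triple $(t,x,r)$ produces a particle at $x$ at time $t$ exactly when $x\in\Lambda$ and $r\le b(x,\gamma_{t-})\wedge N$. A particle disappears when its lifetime expires.

If $\Lambda$ is bounded and $\gamma_0$ is finite, the process is constructed jump by jump. It cannot explode if $\phi\ge0$, and we shall see that the same is true for superstable $\phi$. For bounded $\Lambda$ we put $P_t^\Lambda F(\gamma)=\E F(\gamma_t)$, where $\gamma_t$ is the $(\Lambda,\infty)$-process started at $\gamma_\Lambda$. On functions based on $\Lambda$, its generator is $L^\Lambda F(\gamma)=(LF)(\gamma_\Lambda)$.

\section{The semigroup for non-negative potentials}

In this section $\phi\ge0$, $f=1-e^{-\phi}$ and $C_\phi=\int f\,dx<\infty$. Put
\[
f_x=f(x-\cdot),\qquad \partial_xG=G(\cdot\cup x),\qquad M_xG=e^{-E(x,\cdot)}G.
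\]
By \cite[(3.1)]{FKKZ}, the symbol $\hat L=K^{-1}LK$ equals $L_0+L_1$, where
\begin{equation}\label{symbol}
L_0G(\eta)=-|\eta|G(\eta),\qquad L_1G=z\int_{\R^d}e_\lambda(-f_x)*M_x\partial_xG\,dx .
\end{equation}
We have $\|e_\lambda(-f_x)\|_C=e^{CC_\phi}$ and $\int\|\partial_xG\|_C\,dx=C^{-1}\|L_0G\|_C$. Therefore
\begin{equation}\label{rel}
\|L_1G\|_C\le q\|L_0G\|_C,\qquad q:=ze^{CC_\phi}/C .
\end{equation}
In particular, $\hat L:\cL_{2C}\to\cL_C$ is bounded. So the domains $\Bbs$ and $\cL_{2C}$ lead to the same closure.

\subsection{The exact range on $\cL_C$}

\begin{proposition}\label{suff}
If $q\le1$, the closure of $(\hat L,\Bbs)$ generates a strongly continuous contraction semigroup on $\cL_C$.
\end{proposition}

\begin{proof}
For $\nu>0$ we have $\|(\nu-L_0)G\|_C=\nu\|G\|_C+\|L_0G\|_C$. By \eqref{rel}, $\hat L$ is dissipative. By the Lumer--Phillips theorem, it remains to show that $(\nu-\hat L)\Bbs$ is dense for $\nu=1+CC_\phi$.

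Let $k$ annihilate this range, with $|k(\eta)|\le C^{|\eta|}$. For almost every $\eta$,
\[
(\nu+|\eta|)k(\eta)=z\sum_{x\in\eta}e^{-E(x,\eta\setminus x)}\int e_\lambda(-f_x,\xi)\,k\bigl((\eta\setminus x)\cup\xi\bigr)\,\lambda(d\xi).
\]
Put $a_n=C^{-n}\operatorname{ess\,sup}_{|\eta|=n}|k(\eta)|\le1$. Then $a_0=0$ and $(\nu+n)a_n\le n\,\E a_{n-1+Y}$ for $n\ge1$, where $Y$ is Poisson with mean $CC_\phi$.

If $k\ne0$, then for small $\epsilon>0$ the sequence $a_n-\epsilon n$ has a positive maximum at some $n\ge1$. For this $n$ we have $a_{n-1+Y}\le a_n+\epsilon(Y-1)$. Hence $\nu a_n\le\epsilon nCC_\phi$, which contradicts $a_n>\epsilon n$.
\end{proof}

\begin{proposition}\label{nec}
If $q>1$, no extension of $(\hat L,\Bbs)$ generates a strongly continuous semigroup on $\cL_C$.
\end{proposition}

\begin{proof}
Let $\Delta$ be a small cube. Let $G$ equal $(C|\Delta|)^{-1}$ on the one-point configurations in $\Delta$ and vanish elsewhere. Then $\|G\|_C=1$. Since $e_\lambda(-f_x,\eta)$ has the sign $(-1)^{|\eta|}$, we have $\|L_1G\|_C=q$. At most $z|\Delta|$ of this norm comes from the support of $G$. Thus, for small $\Delta$,
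\[
\tau:=\lim_{s\downarrow0}s^{-1}\bigl(\|G+s\hat LG\|_C-1\bigr)\ge q-1-2z|\Delta|>0 .
\]
We amplify this growth by taking many distant copies of $G$.

Suppose that an extension generates $S_t$, and let $M=\sup_{t\le1}\|S_t\|$. Take $\epsilon<\tau/2$ and $H\in\Bbs$ with $\|H-\hat LG\|_C\le\epsilon$. The function $\varrho(s)=\|G+sH\|_C$ is convex, with $\varrho(0)=1$ and $\tau':=\varrho'(0+)\ge\tau/2$. Let $U_s$ be the $*$-product of the translates of $G+sH$ by $y,2y,\dots,ny$. For large $|y|$ we have $\|U_s\|_C=\varrho(s)^n$.

The operators $L_0$ and $\partial_x$ are derivations for $*$, and $M_x$ is a contractive homomorphism. Moreover, if $G'\in\Bbs$ is supported on $\Gamma_\Lambda$, then
\[
\|M_xG'-G'\|_C\le c\int_\Lambda f(x-x')\,dx'.
\]
This tends to zero as the distance from $x$ to $\Lambda$ grows. By \eqref{symbol}, $\hat L$ therefore obeys the Leibniz rule on the product $U_s$, up to an error that vanishes as $|y|\to\infty$, uniformly in $s\le1$. Consequently
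\[
\limsup_{|y|\to\infty}\|\dot U_s-\hat LU_s\|_C\le n\varrho(s)^{n-1}\bigl(\epsilon+s\|\hat LH\|_C\bigr).
\]

Since $U_s$ is a polynomial in $s$ with coefficients in $\Bbs$, we have $U_t=S_tU_0+\int_0^tS_{t-s}(\dot U_s-\hat LU_s)\,ds$. For $t\le1$ this yields
\[
\varrho(t)^n\le M+Mnt\,\varrho(t)^n\bigl(\epsilon+t\|\hat LH\|_C\bigr).
\]
Put $t=a/n$ and let $n\to\infty$ to get $e^{a\tau'}\le M+Ma\epsilon e^{a\tau'}$. The choice $\epsilon=1/(2Ma)$ gives $e^{a\tau/2}\le2M$ for all large $a$, which is impossible.
\end{proof}

The two propositions give the following result.

\begin{theorem}\label{thA}
For $z,C>0$ the following are equivalent:
\begin{enumerate}
\item $z\le Ce^{-CC_\phi}$;
\item the closure of $(\hat L,\cL_{2C})$ generates a strongly continuous contraction semigroup $\hat T_t$ on $\cL_C$;
\item some extension of $(\hat L,\Bbs)$ generates a strongly continuous semigroup on $\cL_C$.
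\end{enumerate}
In particular, if $zC_\phi>1/e$, there is no such semigroup for any $C$.
\end{theorem}

\subsection{Construction of the semigroup for arbitrary activity}

Let $\cM_C$ be the set of states with $k_\mu(\eta)\le C^{|\eta|}$, and put
\[
\|F\|_{[C]}=\sup_{\mu\in\cM_C}\mu(|F|).
\]
The measurable functions with $\|F\|_{[C]}<\infty$, modulo those with $\|F\|_{[C]}=0$, form a Banach lattice. Let $\cX_C$ be the closure of $\Fb$ in it. This space depends on neither $z$ nor $\phi$, and $\|KG\|_{[C]}\le\|G\|_C$.

If $F\in\Fb$ is based on $\Lambda_0$, then $|K^{-1}F(\eta)|\le2^{|\eta|}\|F\|_\infty\1_{\Gamma_{\Lambda_0}}(\eta)$. Hence $K^{-1}\Fb\subset\cL_{C'}$ for every $C'$. This subspace is dense in $\cL_{C'}$. Indeed, if $G\in\Bbs$ is supported on $\Gamma_{\Lambda_0}$, then $K^{-1}(\1_{\{|\gamma_{\Lambda_0}|\le n\}}KG)\to G$ by dominated convergence. So $K:\cL_C\to\cX_C$ is a contraction with dense range.

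Suppose that $F\in\Fb$ is based on $\Lambda$ and that $|D_xF|\le h(x)$ with $h\in L^1(\R^d)$. Since $|b(x,\gamma)-b(x,\gamma_\Lambda)|\le z\sum_{y\in\gamma\setminus\Lambda}f(x-y)$, we have
\begin{equation}\label{err}
\|LF-L^\Lambda F\|_{[C]}\le zC\int_{\R^d}h(x)\int_{\Lambda^c}f(x-y)\,dy\,dx .
\end{equation}
For fixed $h$, the right-hand side tends to zero as $\Lambda\uparrow\R^d$. Also $L^\Lambda F=K(\1_{\Gamma_\Lambda}\hat LK^{-1}F)$. Hence $LF=K\hat LK^{-1}F\in\cX_C$. By density of $K^{-1}\Fb$ in $\cL_{2C}$, the closure of the graph of $(L,\Fb)$ contains $(KG,K\hat LG)$ for every $G\in\cL_{2C}$.

\begin{proposition}\label{grad}
Let $z\le C$. Then $\|P_t^\Lambda F\|_{[C]}\le\|F\|_{[C]}$ for all measurable $F$. If $F\in\Fb$ is based on $\Lambda_0\subset\Lambda$, then $|D_xP_t^\Lambda F|\le h_t(x)$, where $h_t$ does not depend on $\Lambda$ and $\int h_t\,dx=2\|F\|_\infty|\Lambda_0|e^{zC_\phi t}$.
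\end{proposition}

\begin{proof}
The process is contained in the one that accepts every triple with $r\le z$. Started from $\mu\in\cM_C$, the latter has correlation function at most $(Ce^{-t}+z(1-e^{-t}))^{|\eta|}\le C^{|\eta|}$. This proves the first claim.

Now run the processes from $\gamma_\Lambda$ and from $\gamma_\Lambda\cup x$ with the same noise. A new disagreement is born at $y$ at rate at most $z\sum_{y'}f(y-y')$, summed over the existing disagreements $y'$. The mean measure $m_t$ of all disagreements created up to time $t$ therefore satisfies $m_t\le\delta_x+z\int_0^tf*m_s\,ds$, with the usual convolution on $\R^d$. Iterating, we may take
\[
h_t=2\|F\|_\infty\sum_{k\ge0}\frac{(zt)^k}{k!}\,f^{*k}*\1_{\Lambda_0}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thB}
The closure of $(L,\Fb)$ generates a strongly continuous contraction semigroup $T_t$ on $\cX_C$ if and only if $z\le C$. This semigroup preserves positivity. If $z\le Ce^{-CC_\phi}$, then $T_tK=K\hat T_t$ on $\cL_C$.
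\end{theorem}

\begin{proof}
Let $z\le C$, $F\in\Fb$, and let $\Lambda$ be large. Dynkin's formula gives $F=\int_0^\infty e^{-\nu t}P_t^\Lambda(\nu-L^\Lambda)F\,dt$ for $\nu>0$. Hence $\nu\|F\|_{[C]}\le\|(\nu-L^\Lambda)F\|_{[C]}$. By \eqref{err}, $L$ is dissipative.

For $\nu>zC_\phi$, put $U^\Lambda=\int_0^\infty e^{-\nu t}P_t^\Lambda F\,dt\in\Fb$. Then $(\nu-L^\Lambda)U^\Lambda=F$. Moreover, $|D_xU^\Lambda|\le\int_0^\infty e^{-\nu t}h_t(x)\,dt$, which is integrable and independent of $\Lambda$. By \eqref{err}, $(\nu-L)U^\Lambda\to F$. The Lumer--Phillips theorem now gives the semigroup.

The resolvent sends $F$ to $\lim U^\Lambda$, so it is positive, and so is $T_t$. The identity $T_tK=K\hat T_t$ holds because $K$ intertwines the generators on the core $\cL_{2C}$.

Finally, let $z>C$. Take $F(\gamma)=|\gamma_\Delta|$, which lies in $K\Bbs$, and let $\mu$ be the Poisson measure with intensity $C\1_\Delta$. Then $\mu(F)=\|F\|_{[C]}$, so a contraction semigroup would force $\mu(LF)\le0$. But $\mu(LF)\ge|\Delta|(ze^{-C|\Delta|}-C)>0$ for small $\Delta$.
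\end{proof}

The time discretization of \cite{FKKZ} is the following Markov operator $P_\delta$, $0<\delta<1$. Each particle of $\gamma$ is removed independently with probability $\delta$, and an independent Poisson configuration of intensity $\delta b(\cdot,\gamma)$ is added.

\begin{corollary}\label{corB}
Let $z\le C$ and $F\in\cX_C$. Then $(P_{1/n})^{[nt]}F\to T_tF$ in $\cX_C$, uniformly on bounded time intervals.
\end{corollary}

\begin{proof}
As in Proposition~\ref{grad}, $P_\delta$ preserves $\cM_C$, because $(1-\delta)C+\delta z\le C$. Let $F\in\Fb$ be based on $\Lambda_0$. Comparing Poisson intensities as in \eqref{err} shows that the functions $P_\delta F(\gamma_\Lambda)$ converge in norm to $P_\delta F$. Thus $P_\delta$ is a contraction on $\cX_C$. Separating the outcomes with at most one change in $\Lambda_0$ gives
\[
|P_\delta F-F-\delta LF|\le c\delta^2(1+|\gamma_{\Lambda_0}|)^2.
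\]
So $\delta^{-1}(P_\delta-1)\to L$ on a core. For contractions this implies the claim \cite[Theorem 1.6.5]{EK}.
\end{proof}

\section{The semigroup for superstable potentials}

For $i\in\Z^d$, put $\Delta_i=i+[0,1)^d$ and $n_i(\gamma)=|\gamma_{\Delta_i}|$. We write $[x]=i$ for $x\in\Delta_i$. From now on $z>0$ is arbitrary, and we assume that for some $A,B>0$ and $\alpha>d$,
\begin{gather}
\sum_{\{x,y\}\subset\eta}\phi(x-y)\ge A\sum_in_i(\eta)^2-B|\eta|,\qquad\eta\in\Gamma_0,\label{SS}\\
|\phi(x)|\le c|x|^{-\alpha}\quad\text{for large }|x|.\label{decay}
\end{gather}
Singularities and hard cores are allowed. The $12$--$6$ Lennard-Jones potential in $\R^3$ is an example \cite{R70}.

Let $g(i)=(1+|i|)^{-\alpha}$, and let $\phi^\pm$ be the positive and negative parts of $\phi$. By \eqref{SS}, $\phi\ge-2B$ off the origin. Hence there is $c_0$ such that
\begin{equation}\label{c0}
\phi^-(x-y)+1\wedge|\phi(x-y)|\le c_0\,g([x]-[y]),\qquad x\ne y.
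\end{equation}
Put $\ell_a(\gamma)=\sum_ig(i-a)n_i(\gamma)$ and $\beta_a(\gamma)=\int_{\Delta_a}b(x,\gamma)\,dx$. We work on the set $\{\ell_0<\infty\}$. There $E(x,\gamma)\in(-\infty,\infty]$ is well defined, and $\beta_a\le ze^{c_0\ell_a}$.

\subsection{A local energy}

\begin{proposition}\label{energy}
There are a measurable function $u$ on $\{\ell_0<\infty\}$ and a constant $c_*\ge1$ such that, for all $\gamma$ and $x\notin\gamma$:
\begin{itemize}
\item[(a)] $\ell_0\le u\le c_*(1+\ell_0)$;
\item[(b)] $|D_xu|\le c_*g([x])$;
\item[(c)] $D_xu(\gamma)\le-g([x])$ if $E(x,\gamma)<-B$;
\item[(d)] $\sum_{y\in\gamma}[u(\gamma\setminus y)-u(\gamma)]\le c_*-u(\gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to treat finite configurations. Indeed, by (b) the limit $u(\gamma)=\lim u(\gamma_\Lambda)$ then exists, and it inherits (a)--(d) by dominated convergence.

Let $\kappa\in(0,1]$ be small. In this proof, numbered constants do not depend on $\kappa$, while $c$ may. Put
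\[
\psi_i=(1+\kappa|i|)^{-\alpha},\quad\psi_x=\psi_{[x]},\quad s(\gamma)=\sum_{x\in\gamma}\psi_x,\quad Q(\gamma)=\sum_i\psi_i^2n_i(\gamma)^2 .
\]
For $\omega\subset\gamma$, and a constant $D$ to be chosen, define
\begin{align*}
V(\gamma,\omega)={}&1+\sum_{\{x,y\}\subset\gamma\setminus\omega}(\psi_x\wedge\psi_y)^2\phi^+(x-y)-\sum_{\{x,y\}\subset\gamma}(\psi_x\vee\psi_y)^2\phi^-(x-y)\\
&+B\sum_{x\in\gamma}\psi_x^2+DQ(\omega)+2D\kappa^\alpha s(\gamma)^2 .
\end{align*}
Thus the repulsion of the particles of $\omega$ is switched off at a quadratic cost.

\emph{Step 1: a lower bound for $V$.} Let $\xi=\gamma\setminus\omega$. Apply \eqref{SS} to $\{x\in\xi:\psi_x^2>r\}$ and integrate over $r>0$:
\[
\sum_{\{x,y\}\subset\xi}(\psi_x\wedge\psi_y)^2\phi(x-y)+B\sum_{x\in\xi}\psi_x^2\ge AQ(\xi)\ge\frac A2Q(\gamma)-AQ(\omega).
\]
Two negative contributions to $V$ remain. The first is the sum of $(\psi_x\wedge\psi_y)^2\phi^-(x-y)$ over the pairs that meet $\omega$. By \eqref{c0} and Young's inequality, it is at most
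\[
c_1\sqrt{Q(\omega)Q(\gamma)}\le\frac A8Q(\gamma)+\frac{2c_1^2}AQ(\omega).
\]
The second is
\[
\sum_{\{x,y\}\subset\gamma}|\psi_x^2-\psi_y^2|\,\phi^-(x-y)\le c_0\sum_{|i|\le|j|}(\psi_i^2-\psi_j^2)\,g(i-j)\,n_in_j .
\]
If $1+\kappa|j|\le2(1+\kappa|i|)$, then $\psi_i^2-\psi_j^2\le c_2(1\wedge\kappa|i-j|)\psi_i\psi_j$. These terms contribute at most $c_0c_2Q(\gamma)\sum_k(1\wedge\kappa|k|)g(k)$, which is at most $\frac A8Q(\gamma)$ for small $\kappa$. For the other terms, $\kappa|i-j|\ge(1+\kappa|j|)/2$, so $g(i-j)\le(2\kappa)^\alpha\psi_j$. They contribute at most $c_02^\alpha\kappa^\alpha s(\gamma)^2$.

Choose $D=A+2c_1^2/A+c_02^\alpha$, which does not depend on $\kappa$. Then $W(\gamma)=\min_{\omega\subset\gamma}V(\gamma,\omega)^{1/2}$ is well defined and finite, and
\begin{equation}\label{coerc}
W^2\ge1+\frac A4Q+D\kappa^\alpha s^2 .
\end{equation}

\emph{Step 2: increments of $W$.} Adding $x$ to both $\gamma$ and $\omega$ increases $V$ by at most $c\psi_x(1+s)$. By \eqref{c0} and the inequality $(\psi_i\vee\psi_j)g(i-j)\le\psi_i\wedge\psi_j$, removing a particle $x$ increases $V$ by at most $c_0\psi_xs$. Since $1+s\le cW$, we obtain
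\begin{equation}\label{W1}
|D_xW|\le c\psi_x .
\end{equation}

If $x$ is added to $\gamma$ but not to $\omega$, then $V$ increases by at most
\[
\psi_x^2\bigl(E(x,\gamma)+B\bigr)+2D\kappa^\alpha(2s\psi_x+\psi_x^2).
\]
Together with \eqref{coerc}, this shows that
\begin{equation}\label{W2}
D_xW\le2\sqrt D\,\kappa^{\alpha/2}\psi_x\qquad\text{if }E(x,\gamma)<-B .
\end{equation}

Now let $\omega$ be optimal for $\gamma$. Each pair term is removed twice in the following sum, so
\begin{align*}
\sum_{y\in\gamma}\bigl[V(\gamma\setminus y,\omega\setminus y)-V(\gamma,\omega)\bigr]&\le-2W^2+2+(B+3D)\sum_{y\in\gamma}\psi_y^2\\
&\le-2W^2+cW.
\end{align*}
By concavity of the square root,
\begin{equation}\label{W3}
\sum_{y\in\gamma}\bigl[W(\gamma\setminus y)-W(\gamma)\bigr]\le c-W(\gamma).
\end{equation}

\emph{Step 3: averaging.} Put $\overline W(\gamma)=\sum_{a\in\Z^d}\psi_aW(\gamma-a)$. By \eqref{coerc} and the Cauchy--Schwarz inequality, $W(\gamma-a)\ge c_3\kappa^{d/2}\sum_{|j-a|\le1/\kappa}n_j(\gamma)$. Since $\psi_a\ge2^{-\alpha}\psi_j$ for $|j-a|\le1/\kappa$, it follows that
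\[
\overline W\ge2c_4\kappa^{-d/2}s .
\]
On the other hand, $\sum_a\psi_a\psi_{j-a}\le c_5\kappa^{-d}\psi_j$. Hence \eqref{W2} gives
\[
D_x\overline W\le c_6\kappa^{\alpha/2-d}\psi_x\qquad\text{if }E(x,\gamma)<-B.
\]
Because $\alpha>d$, we can fix $\kappa$ so small that $c_4\kappa^{-d/2}\ge1+c_6\kappa^{\alpha/2-d}$. Put
\[
u=\overline W-c_4\kappa^{-d/2}s.
\]
Since $g(i)\le\psi_i\le\kappa^{-\alpha}g(i)$, we get (c) and the lower bound in (a). Property (b) follows from \eqref{W1}, and it implies the upper bound in (a). Property (d) follows from \eqref{W3}, because $\sum_{y\in\gamma}[s(\gamma\setminus y)-s(\gamma)]=-s(\gamma)$.
\end{proof}

Put $u_a(\gamma)=u(\gamma-a)$ and $\theta_0=(4c_*^2\|g\|_1)^{-1}$, where $\|g\|_1=\sum_ig(i)$. For a birth rate $0\le b^*\le b$, let $\beta_a^*$ be its integral over $\Delta_a$.

\begin{lemma}\label{drift}
Let $\Phi=\sum_a\theta_au_a$, where $0\le\theta_a\le\theta_0$ and $\theta$ has finite support. Put $|\theta|=\sum_a\theta_a$. Let $y$ denote the increment of $\Phi$ at a single birth or death. Then $|y|\le1/4$, and
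\[
\sum_{\text{deaths}}(y+2y^2)+\int b^*\,(y+2y^2)\,dx\le c|\theta|-\frac12\Phi-\frac12\sum_a\theta_a\beta_a^* .
\]
\end{lemma}

\begin{proof}
Put $h(x)=\sum_a\theta_ag([x]-a)$. Then $\theta_{[x]}\le h(x)\le\theta_0\|g\|_1$ and $\int h\,dx=\|g\|_1|\theta|$. By (b), an event at $x$ has $|y|\le c_*h(x)\le1/4$.

For deaths, (d) gives $\sum y\le c_*|\theta|-\Phi$. By (a), $\sum2y^2\le\frac12\sum_{x\in\gamma}h(x)\le\Phi/2$.

For a birth with $E<-B$, (c) gives $y+2y^2\le y/2\le-h/2$. For any other birth, $b^*\le ze^B$, so $b^*(y+2y^2)\le-b^*h/2+2c_*ze^Bh$. Integration over $x$ completes the proof.
\end{proof}

\subsection{Finite-volume approximation}

Let $J_i(t)$ be the number of particles that have appeared in $\Delta_i$ up to time $t$, including the initial ones. We call a process \emph{tempered} if $\sum_ig(i)J_i(t)<\infty$ almost surely for each $t$.

By (b), along a tempered process the increment of $u_a(\gamma_t)$ is the absolutely convergent sum of its jumps, and these jumps are bounded. So we may replace jumps by their compensators, up to a local martingale. We do this only for non-negative processes, and pass to expectations by localization and Fatou's lemma.

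By (b)--(d), the compensator of $u_a(\gamma_t)$ has density at most $c-\beta_a^*$, where $b^*$ is the birth rate of the process. Therefore
\begin{equation}\label{lin}
\E u_a(\gamma_t)+\E\int_0^t\beta_a^*(\gamma_s)\,ds\le u_a(\gamma_0)+ct .
\end{equation}
For finite $\gamma_0$ and bounded $\Lambda$, apply this bound to the process stopped when $|\gamma_t|$ reaches $n$. By (a), there is no explosion.

A \emph{path} is a sequence $p=(i_0,\dots,i_k)$ of distinct sites of $\Z^d$, with $k=k(p)\ge0$. We put
\[
g(p)=\prod_{l=1}^kg(i_l-i_{l-1}),\qquad\Phi_p=\theta_0\sum_{l=0}^ku_{i_l}.
\]
We write $p:i\to I$ if $i_0=i$ and $i_k\in I$.

\begin{proposition}\label{prop}
There is $\sigma\in(0,1]$ with the following property. Consider a tempered $(\Lambda^1,N)$-process and a tempered $(\Lambda^2,N)$-process driven by the same noise, where $\Lambda^1,\Lambda^2$ are unions of cubes $\Delta_j$. Suppose that both initial configurations satisfy $\ell_a\le1+\ell_a(\gamma)$ for all $a$ and some $\gamma$ with $\ell_0(\gamma)<\infty$.

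Let $I\subset\Z^d$ be such that the initial configurations agree, and the sets $\Lambda^1,\Lambda^2$ agree, in every cube $\Delta_j$ with $j\notin I$. Suppose that only finitely many of these cubes lie in $\Lambda^1$. Then, for $i\notin I$, the probability that the processes differ in $\Delta_i$ at some time in $[0,t]$ is at most
\[
\sum_{p:\,i\to I}\frac{c_t^{\,k}}{(k!)^\sigma}\,g(p)\,e^{\Phi_p(\gamma)},
\]
where $c_t$ depends only on $t,z,\phi$ and increases with $t$.
\end{proposition}

\begin{proof}
Put $\tau_j=0$ for $j\in I$. For $j\notin I$, let $\tau_j>0$ be the first time at which the processes differ in $\Delta_j$. If finite, it is the time of a birth accepted by exactly one of them. Let $U_a$ be the sum of the values of $u_a$ for the two processes. Let $\bar\beta_a$ be the sum of their birth rates in $\Delta_a$.

For two energies $E,E'$ with birth rates $b,b'$, we have
\[
|b\wedge N-b'\wedge N|\le(b\wedge N+b'\wedge N)\,(1\wedge|E-E'|)
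\]
(the left-hand side vanishes if both energies are infinite). By \eqref{c0} and (a), the intensity of $\tau_a$ at time $s$, for $a\notin I$, is therefore at most
\begin{equation}\label{inten}
c_0\,\bar\beta_a\,\1_{\{\tau_a\ge s\}}\sum_{j:\,\tau_j<s}g(a-j)\,U_j .
\end{equation}

Consider the paths $p$ with $i_0,\dots,i_{k-1}\notin I$. Let $\vartheta=\theta_0/(4c_*)$. Put $\theta_a=2\vartheta$ at $i_0,\dots,i_{k-1}$, put $\theta_{i_k}=\vartheta$, and put $\theta_a=0$ elsewhere. Define
\begin{gather*}
\chi_p(s)=\1\{\tau_{i_k}\le s,\ \tau_{i_k}<\tau_{i_l}\text{ for all }l<k\},\qquad Z_p=\exp\sum_a\theta_aU_a,\\
X_p(s)=e^{-\rho(k+1)s}\chi_p(s)Z_p(s),\\
\mathcal A_p=\E X_p(t)+\E\int_0^tX_p(s)\Bigl(k+1+\frac12\sum_a\theta_a\bar\beta_a\Bigr)ds .
\end{gather*}
At any event, $Z_p$ is multiplied by $e^{y+y'}$, where $y$ and $y'$ are the increments of $\sum_a\theta_au_a$ for the two processes. We have $e^{y+y'}-1\le(y+2y^2)+(y'+2y'^2)$. So Lemma~\ref{drift} applies to each process separately. For a large constant $\rho$, independent of $p$, it gives
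\begin{equation}\label{ito}
\mathcal A_p\le X_p(0)+\E\int_{(0,t]}e^{-\rho(k+1)s}Z_p(s)\,d\chi_p(s).
\end{equation}

If $i_k\in I$, then $\chi_p\equiv1$. By (a) and the choice of $\vartheta$,
\begin{equation}\label{term}
\mathcal A_p\le Z_p(0)\le e^{2\theta_0(k+1)}e^{\Phi_p(\gamma)}.
\end{equation}

Now let $i_k\notin I$. Then $X_p(0)=0$. The function $\chi_p$ can jump at time $s$ only if $s=\tau_{i_k}$ and $\tau_{i_l}\ge s$ for all $l\le k$. If in addition $\tau_j<s$, then $j\notin p$ and $\chi_{pj}(s)=1$, where $pj$ is the path extended by $j$. Using $Z_p(s)\le eZ_p(s-)$ and \eqref{inten} in \eqref{ito}, we get
\[
\mathcal A_p\le c\sum_{j\notin p}g(i_k-j)\,\E\int_0^te^{-\rho(k+1)s}\chi_{pj}\,Z_p\,\bar\beta_{i_k}U_j\,ds .
\]
Take $\sigma=1\wedge(\vartheta/c_0)$. Since $\bar\beta_a\le2ze^{c_0U_a}$, we have
\[
\bar\beta_a=\bar\beta_a^{\sigma}\,\bar\beta_a^{1-\sigma}\le c\,e^{\vartheta U_a}(k+1)^{-\sigma}\,(k+1+\bar\beta_a).
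\]
Also $U_j\le ce^{\vartheta U_j}$ and $Z_{pj}=Z_pe^{\vartheta U_{i_k}+\vartheta U_j}$. The factor $k+1+\bar\beta_{i_k}$ is absorbed by the integral term of $\mathcal A_{pj}$. Hence
\begin{equation}\label{rec}
\mathcal A_p\le ce^{\rho t}(k+1)^{-\sigma}\sum_{j\notin p}g(i_k-j)\,\mathcal A_{pj}.
\end{equation}

If $j\notin I$ and $\Delta_j\not\subset\Lambda^1$, then $\tau_j=\infty$ and $\mathcal A_{pj}=0$. Only finitely many other sites lie outside $I$, and paths do not repeat sites. So the iteration of \eqref{rec} ends after finitely many steps with paths to which \eqref{term} applies. It remains to note that $\mathbb P(\tau_i\le t)\le e^{\rho t}\mathcal A_{(i)}$.
\end{proof}

\subsection{Construction of the semigroup}

Let $\varepsilon=(\alpha-d)/2$ and $\tilde g(i)=(1+|i|)^{-\alpha+\varepsilon}$. Define $\tilde g(p)$ in the same way as $g(p)$. Summing over all paths, put
\[
w=\sum_pv_p\,e^{\Phi_p},\qquad v_p=(k!)^{-\sigma/2}\,\tilde g(i_0)\,\tilde g(p),\qquad\Gamma_w=\{\ell_0<\infty,\ w<\infty\}.
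\]
Then $w\ge e^{\theta_0\ell_0}\ge1$, and $\sum_pv_pM^{k+1}<\infty$ for every $M$.

Let $\Lambda_R=[-R,R)^d$ for $R\in\mathbb N$. We have $g(p)\le\tilde g(p)(1+|i_k-i_0|)^{-\varepsilon}$. Hence, for any numbers $a_p\ge0$,
\begin{equation}\label{tail}
\sum_{p:\,i\to\Z^d\setminus\Lambda_R}\frac{c_t^{\,k}}{(k!)^\sigma}\,g(p)\,a_p\le c(i,t)\,R^{-\varepsilon}\sum_pv_pa_p .
\end{equation}

We use Lemma~\ref{drift} once more. The function $(c(k+1)+1-r/2)e^r$ of $r\ge0$ is at most $M^{k+1}$ for some constant $M\ge1$. So, wherever $\sum_jg(j)(n_j+\beta_j)<\infty$,
\begin{equation}\label{lyap}
Le^{\Phi_p}\le M^{k+1}-e^{\Phi_p}-\frac{\theta_0}2\,e^{\Phi_p}\sum_{l=0}^k\beta_{i_l}.
\end{equation}
With this $M$, put $m=\sum_pv_pM^{k+1}$. For functions on $\Gamma_w$, define
\[
\|F\|_w=\inf\{a+a'm:\ a,a'\ge0,\ |F|\le a+a'w\}.
\]
This norm lies between $\sup|F|/w$ and $m\sup|F|/w$. Let $\cX_w$ be the closure of $\Fb$ with respect to it.

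\begin{theorem}\label{thC}
Let \eqref{SS} and \eqref{decay} hold, and let $z>0$.
\begin{enumerate}
\item Every state $\mu$ with a Ruelle bound has $\mu(\Gamma_w)=1$ and $\mu(w)<\infty$.
\item For each $\gamma\in\Gamma_w$ there is a pathwise unique tempered $(\R^d,\infty)$-process started at $\gamma$. These processes form a Markov family on $\Gamma_w$.
\item The operators $T_tF(\gamma)=\E F(\gamma_t)$ form a strongly continuous semigroup of positive contractions on $\cX_w$. For $F\in\Fb$, uniformly on bounded time intervals,
\begin{equation}\label{rate}
\|T_tF-P_t^{\Lambda_R}F\|_w=O(R^{-\varepsilon}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. By (a), $\Phi_p(\gamma)\le c(k+1)+\sum_{x\in\gamma}h(x)$, where $0\le h\le c$ and $\int h\,dx\le c(k+1)$. The Ruelle bound gives
\[
\mu\bigl(e^{\sum_{x\in\gamma}h(x)}\bigr)=\int e_\lambda(e^h-1)\,k_\mu\,d\lambda\le\mathrm{const}\cdot e^{C\int(e^h-1)\,dx}.
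\]
Thus $\mu(e^{\Phi_p})\le c^{k+1}$ and $\mu(w)<\infty$. Clearly $\mu(\ell_0)<\infty$ as well.

2. Let $\gamma^n_t$ be the $(\Lambda_{2^n},\infty)$-process started at $\gamma\cap\Lambda_{2^n}$. Apply Proposition~\ref{prop} with $I=\Z^d\setminus\Lambda_{2^n}$, and then \eqref{tail}. For large $n$, the processes $\gamma^n$ and $\gamma^{n+1}$ differ in $\Delta_i$ during $[0,t]$ with probability at most $c(i,t)2^{-n\varepsilon}w(\gamma)$. By the Borel--Cantelli lemma, the trajectories in each bounded space-time region are eventually independent of $n$. This defines an adapted process $\gamma_t$.

By \eqref{lin} and (a), $\E J_j^n(t)\le c(1+t+\ell_j(\gamma))$. Moreover, $\sum_jg(j)\ell_j\le c\ell_0$. Therefore
\[
\sum_jg(j)\sup_n\E J_j^n(t)<\infty .
\]
By Fatou's lemma, $\gamma_t$ is tempered. The same bound shows that
\[
\sup_{s\le t}\sum_{y\in\gamma_s^n\triangle\gamma_s}g([y])\to0
\]
in probability, and hence almost surely along a subsequence. By \eqref{decay}, along this subsequence $b(x,\gamma^n_{s-})\to b(x,\gamma_{s-})$ for all triples $(s,x,r)$ with $s\le t$. By the compensation formula, almost surely no triple has $r=b(x,\gamma_{s-})$. So the birth rule passes to the limit, and $\gamma_t$ is an $(\R^d,\infty)$-process.

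Proposition~\ref{prop} also compares any tempered $(\R^d,\infty)$-process started at $\gamma$ with the process in $\Lambda_R$. By \eqref{tail}, this proves both pathwise uniqueness and \eqref{rate}.

Integrating \eqref{lyap} along the process and summing over $p$, we obtain
\begin{equation}\label{wbound}
\E w(\gamma_t)\le e^{-t}w(\gamma)+(1-e^{-t})m .
\end{equation}
In particular, $\gamma_t\in\Gamma_w$ almost surely. After time $t$, the process obeys the same rules with the shifted noise and the residual lifetimes. These are independent of the past and have the original law. Uniqueness therefore gives the Markov property.

3. If $|F|\le a+a'w$, then \eqref{wbound} gives $|T_tF|\le a+a'(1-e^{-t})m+a'e^{-t}w$. Hence $\|T_tF\|_w\le\|F\|_w$. For $F\in\Fb$ we have $P_t^{\Lambda_R}F\in\Fb$. So \eqref{rate} shows that $T_t$ preserves $\cX_w$.

To prove strong continuity, let $F\in\Fb$ be based on $\Lambda_R$. The total jump rate at $\gamma_{\Lambda_R}$ of the process in $\Lambda_R$ is bounded on each set $\{w\le n\}$. On this set, $P_t^{\Lambda_R}F\to F$ uniformly as $t\downarrow0$. Outside it, $|P_t^{\Lambda_R}F-F|/w\le2\|F\|_\infty/n$. Thus $\|P_t^{\Lambda_R}F-F\|_w\to0$. By \eqref{rate} and density, $T_t$ is strongly continuous.
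\end{proof}

\subsection{Evolution of states}

By a \emph{solution of the Fokker--Planck equation} we mean a measurable family of states $\mu_t$ on $\{\ell_0<\infty\}$ such that, for all $t\ge0$ and $F\in\Fb$,
\begin{gather}
\int_0^t\sum_jg(j)\,\mu_s(n_j+\beta_j)\,ds<\infty,\label{class}\\
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds .\label{FP}
\end{gather}
No Ruelle bound or exponential moment is required at positive times.

\begin{theorem}\label{thD}
Let \eqref{SS} and \eqref{decay} hold, and let $z>0$. Let $\mu_0$ be a state on $\Gamma_w$ with $\mu_0(w)<\infty$, for instance any state with a Ruelle bound. Then the Fokker--Planck equation has exactly one solution starting from $\mu_0$. It is given by $\mu_t(F)=\mu_0(T_tF)$.
\end{theorem}

\begin{proof}
Since $\mu_0(\ell_0)<\infty$, the laws of the process satisfy \eqref{class}, by \eqref{lin} and (a). The compensation formula then gives \eqref{FP}.

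Now let $\mu_t$ be any solution, and fix $T>0$. We first derive an a priori bound. Let $\varphi_n(r)=r/(1+r/n)$ and $F_n=\varphi_n(e^{\Phi_p})$. This function is bounded, and (b) gives $|D_xF_n|\le c(n,p)g([x])$. Apply \eqref{FP} to $F_n(\gamma_\Lambda)$ and let $\Lambda\uparrow\R^d$. By \eqref{class} and dominated convergence, \eqref{FP} holds for $F_n$. By concavity, $LF_n\le\varphi_n'(e^{\Phi_p})Le^{\Phi_p}$. Using \eqref{lyap} and letting $n\to\infty$, we get
\begin{equation}\label{apriori}
\mu_T(e^{\Phi_p})+\frac{\theta_0}2\int_0^T\mu_s\bigl(e^{\Phi_p}\beta_{i_k}\bigr)\,ds\le\mu_0(e^{\Phi_p})+TM^{k+1}.
\end{equation}
In particular, $\mu_s(n_j)$ is locally bounded in $s$ for each $j$.

Let $F\in\Fb$ be based on $\Lambda=\Lambda_R$. Take a bounded $\Lambda'\supset\Lambda$ and $N<\infty$. Put $F_r(\gamma)=\E F(\gamma_r)$ for the $(\Lambda,N)$-process started at $\gamma_{\Lambda'}$. Then $F_r\in\Fb$ and $\partial_rF_r=L'F_r$. Here $L'$ is $L$ with the birth rate replaced by
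\[
b'(x,\gamma)=\1_\Lambda(x)\bigl(b(x,\gamma_{\Lambda'})\wedge N\bigr).
\]
Integrate the two partial derivatives of $(s,r)\mapsto\mu_s(F_r)$ over the triangle $s,r\ge0$, $s+r\le T$, and subtract. This gives
\begin{equation}\label{duh}
\int_0^T\bigl[\mu_t(F)-\mu_0(F_t)\bigr]dt=\iint_{s+r\le T}\mu_s\Bigl(\int(b-b')\,D_xF_r\,dx\Bigr)ds\,dr .
\end{equation}

For $x\in\Lambda$ we use $|D_xF_r|\le2\|F\|_\infty$. By \eqref{class} and dominated convergence, this part of the right-hand side vanishes when $\Lambda'\uparrow\R^d$ and then $N\to\infty$.

For $x\notin\Lambda$ we have $b'=0$, and we apply Proposition~\ref{prop} with $I=\{[x]\}$. It gives
\[
|D_xF_r(\gamma)|\le2\|F\|_\infty\sum_i\sum_{p:\,i\to\{[x]\}}\frac{c_T^{\,k}}{(k!)^\sigma}\,g(p)\,e^{\Phi_p(\gamma)},
\]
where $i$ runs over a fixed finite set of cubes on which $F$ is based. By \eqref{apriori} and \eqref{tail}, this part of \eqref{duh} is at most $c(F,T)R^{-\varepsilon}(\mu_0(w)+Tm)$ in absolute value, uniformly in $\Lambda'$ and $N$.

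Subtract the identities \eqref{duh} for two solutions with the same $\mu_0$. Let $\Lambda'\uparrow\R^d$, then $N\to\infty$, and then $R\to\infty$. We find that $\int_0^T\mu_t(F)\,dt$ is the same for both solutions, for every $T$. By \eqref{FP}, $\mu_t(F)$ is continuous in $t$. Since $\Fb$ determines a state, the two solutions coincide.
\end{proof}

\end{document}
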